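\documentclass[12pt,a4paper]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{cite}

\def\re{\operatorname{Re}}
\def\tr{\operatorname{tr}}
\def\dom{\operatorname{dom}}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}
\def\Q{{\mathcal Q}}
\def\bA{{\mathbf A}}
\def\bB{{\mathbf B}}
\def\bF{{\mathbf F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Uniformization and the Square Root Problem for Elliptic Operators
Associated with Diffeomorphisms of a Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

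Let a finitely generated group $G$ act by diffeomorphisms on a closed Riemannian
manifold $M$, and let $T_g$ be the corresponding shift operators. This article
deals with {\em elliptic operators with shifts} in divergence form,
$$
L=d^*Ad,\qquad A=\sum_g a_gT_g ,
$$
where the sum is finite and the coefficients $a_g$ are only bounded and
measurable. The Fredholm and index theory of operators with shifts
\cite{AL,SSS,SS,BSS,ESS} rests on a symbol calculus, which is not available for
such coefficients. Here the basic question comes before that of the index: does
the first order operator $L^{1/2}$ act in the expected Sobolev space, that is,
$$
\dom L^{1/2}=H^1(M)\,?
$$
This is Kato's square root problem \cite{Kato,Lions}. The answer is negative for
abstract sesquilinear forms \cite{McI1}. It is positive for differential
operators and finite systems, by the theorem of Auscher, Hofmann, Lacey, McIntosh
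and Tchamitchian \cite{AHLMT,AHMT}. Operators with shifts lie between these
two cases.

We show that the answer is decided by the group. For essentially free actions,
{\em the equality holds for all elliptic $L$ if and only if $G$ has
subexponential growth}. The action need not be isometric. In particular, the
equality holds for the powers of one diffeomorphism, and it fails for suitable
operators built from two rotations of the sphere.

The proof of the positive part consists of two steps. In the first we study
systems of $N$ equations without shifts, whose components may carry very
different metrics. We bound the constant in the square root estimate by
$C\sqrt{N\log K}$, where $K$ measures the distortion of the metrics. The usual
proof covers a sphere in $\mathbb C^{nN}$ by small sectors, which costs a factor
exponential in $N$. We replace this covering by a monotonicity argument.

In the second step we use the idea of {\em uniformization} of Savin, Schrohe and
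Sternin \cite{SSS}: an operator with shifts becomes a local operator with values
in $l^2(G)$. We truncate it to the ball of radius $R$ in $G$. The error decays
exponentially in $R$, while the first step costs a power of the volume of the
ball.

The negative part comes from a matrix on a tree, in which a wave entering at the
root is directed to a different vertex at each scale. The same example shows
that the exponent in $\sqrt N$ is optimal.

The square root problem for functional differential operators was studied by
Shamin, Skubachevskii, and Agranovich and Selitskii \cite{Sha,AS,Sku1,Sku2},
mainly for boundary value problems, which we do not treat. Their methods use
regularity of the coefficients and interpolation, or a reduction to finite
systems. To our knowledge, the problem with measurable coefficients was open
already for incommensurable translations, and no counterexample with finitely
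many shifts was known.

The principal part approximation and the test functions in
Section~\ref{sec-fin} are adapted from \cite{AHLMT,AKM}. The exponential weights
in Section~\ref{sec-sub} go back to \cite{CT}, and their combination with
volume growth to \cite{Jaf}. Widely separated frequencies appear in McIntosh's
counterexample \cite{McI1}, and oscillating diagonal factors in the study of
matrix paraproducts \cite{NPTV,Mei}.

\section{Statement of the Main Results}

\paragraph{1. Operators and ellipticity.}

Let $(M,m)$ be a closed connected Riemannian manifold of dimension $n$, or the
Euclidean space $\mathbb R^n$. Let $G$ be a finitely generated group acting on
$M$ by smooth diffeomorphisms, which we take to be affine if $M=\mathbb R^n$.
We {\em assume that the fixed point set of each $g\ne e$ has measure zero}. This
is automatic for faithful actions by isometries or by real analytic maps.

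Fix a finite symmetric generating set $\Sigma$. Let $|g|$ be the word length,
$G_R=\{g:|g|\le R\}$, and $\beta(R)$ the cardinality of $G_R$. The group has
{\em subexponential growth} if $R^{-1}\log\beta(R)\to0$. Otherwise it has
{\em exponential growth}, and $\beta(R)\ge q^R$ for some $q>1$ by
submultiplicativity. This alternative does not depend on $\Sigma$.

The shifts $T_g=(g^{-1})^*$ act boundedly on square integrable complex
$1$-forms. We consider finite sums
\begin{equation}\label{eq-A}
A=\sum_g a_gT_g,\qquad
a_g\in L^\infty(M,\operatorname{End}T^*_{\mathbb C}M).
\end{equation}

\begin{definition}
We call $A$ {\em elliptic} if $\re\langle AF,F\rangle\ge\kappa\|F\|^2$ for some
$\kappa>0$ and all $F\in L^2(M,T^*_{\mathbb C}M)$. Then $L=d^*Ad$ denotes the
maximal accretive operator in $L^2(M)$ defined by the form
$\langle A\,du,dv\rangle$ on $H^1(M)$.
\end{definition}

The adjoint of an elliptic operator \eqref{eq-A} is again of this type.

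\paragraph{2. Main theorem.}

\begin{theorem}\label{main}
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\item If $G$ has subexponential growth, then for every elliptic $A$ one has
$\dom L^{1/2}=H^1(M)$, and the norms $\|L^{1/2}u\|+\|u\|$ and $\|u\|_{H^1}$ are
equivalent.
\item If $G$ has exponential growth, then there is an elliptic $A$, with $a_g=0$
for $|g|>3$, such that $H^1(M)\not\subset\dom L^{1/2}$.
\end{enumerate}
\end{theorem}

Assertion (a) will be proven in Section~\ref{sec-sub} and assertion (b) in
Section~\ref{sec-exp}. The proof of (b) shows that the failure is generic in the
sense of Baire.

Assertion (a) applies to the group generated by one diffeomorphism whose
periodic points have measure zero, and to any finite set of translations of
$\mathbb R^n$. For closed $M$ it implies that $L^{1/2}:H^1(M)\to L^2(M)$ is a
Fredholm operator of index zero, since $L$ vanishes on the constants and is
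invertible on their orthogonal complement. Assertion (b) applies to the maps
$x\mapsto x+1$ and $x\mapsto2x$ of the real line, which generate an amenable
group. For isometries of a closed manifold, however, amenability is the exact
condition.

\begin{corollary}
Let $G$ be a finitely generated group of isometries of a closed connected
manifold. Then $\dom L^{1/2}=H^1(M)$ for all elliptic $A$ if and only if $G$ is
amenable.
\end{corollary}
\begin{proof}
The group $G$ lies in a compact Lie group. By the Tits alternative \cite{Tits},
it contains a free group of rank two or is virtually solvable. In the first case
it is not amenable and has exponential growth. In the second the identity
component of its closure is a torus, so $G$ is virtually abelian, hence amenable
and of polynomial growth.
\end{proof}

\paragraph{3. Dependence on the size of a system.}

Consider systems $L=\nabla^*A(x)\nabla$ in $L^2(\mathbb R^n,\mathbb C^N)$, where
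$A(x)$ is a measurable matrix function with $\re A(x)\ge\kappa$ and operator norm
$|A(x)|\le\Lambda$. Let $C_N(\kappa,\Lambda)$ be the smallest constant such that
$\|L^{1/2}u\|\le C_N\|\nabla u\|$ for all these systems.

\begin{theorem}\label{th-N}
One has $C_N(\kappa,\Lambda)\le C(n,\kappa,\Lambda)\,N^{1/2}$. For every
$\delta>0$ there are $\kappa,c>0$ such that $C_N(\kappa,5)\ge c\,N^{1/2-\delta}$
for all $N$.
\end{theorem}

\paragraph{4. Reduction to a quadratic estimate.}

We shall use the following notation in several settings. Let $D:H_0\to H_1$ be a
closed densely defined operator between Hilbert spaces. Let $b$ and $A$ be
operators in $H_0$ and $H_1$, respectively, with
\begin{equation}\label{eq-ell}
\re b\ge\kappa,\quad\re A\ge\kappa,\qquad\|b\|\le\Lambda,\quad\|A\|\le\Lambda .
\end{equation}
Unless stated otherwise, $b=1$. By the Lax--Milgram lemma, for $t>0$, $f\in H_0$
and $F\in H_1$ there is a unique $w\in\dom D$ such that
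\begin{equation}\label{eq-res}
\langle bw,v\rangle+t^2\langle ADw,Dv\rangle
=\langle f,v\rangle+t\langle F,Dv\rangle,\qquad v\in\dom D,
\end{equation}
and
\begin{equation}\label{eq-energy}
\|w\|+\|tDw\|\le C(\kappa)\,(\|f\|+\|F\|).
\end{equation}
We write $w=R_tf+Z_tF$. Taking $f=bu$ and $F=tADu$, we see that
\begin{equation}\label{eq-id}
Z_tADu=t^{-1}\bigl(u-R_t(bu)\bigr),\qquad u\in\dom D.
\end{equation}
Finally, we put
$$
\Q(A)=\sup_{\|F\|\le1}\int_0^1\|Z_tF\|^2\,\frac{dt}t .
$$

\begin{proposition}\label{prop-red}
Let $D=d$ and let $A$ be elliptic. Then $H^1(M)\subset\dom L^{1/2}$ if and only
if $\Q(A)<\infty$. If both $\Q(A)$ and $\Q(A^*)$ are finite, then
$\dom L^{1/2}=H^1(M)$ with equivalent norms.
\end{proposition}

This is standard, and the proof is recalled in the Appendix.

\section{Finite Systems}\label{sec-fin}

\paragraph{1. Systems with distorted metrics.}

Let $K\ge2$, and let $B_1,\dots,B_N$ be real $n\times n$ matrices with
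$|B_i|\le K$ and $|B_i^{-1}|\le K$. We put $W=\mathbb C^{nN}$ and
$$
D:H^1(\mathbb R^n,\mathbb C^N)\longrightarrow L^2(\mathbb R^n,W),\qquad
Du=(B_i\nabla u_i)_{i=1}^N .
$$
Let $b$ and $A$ be multiplications by measurable matrix functions satisfying
\eqref{eq-ell}. In paragraphs 1--4 all constants depend only on
$n,\kappa,\Lambda$.

\begin{theorem}\label{th-fin}
For all $F\in L^2(\mathbb R^n,W)$,
$$
\int_0^\infty\|Z_tF\|^2\,\frac{dt}t\le CN\log K\,\|F\|^2 .
$$
\end{theorem}

We start with an off-diagonal estimate. Let $c_0=\kappa/(2\Lambda)$, and let
$\phi$ be a bounded Lipschitz function with $|\nabla\phi|\le c_0/(Kt)$. Take
$w=Z_tF$ and $v=e^{2\phi}w$ in \eqref{eq-res}. Since
$|Dv-e^{2\phi}Dw|\le2c_0t^{-1}e^{2\phi}|w|$, we obtain
$\|e^\phi w\|\le C\|e^\phi F\|$. Choosing for $\phi$ a multiple of a truncated
distance function, we get for $\theta_t=Z_tA$ and any Borel sets $E,E'$
\begin{equation}\label{eq-off}
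\|1_E\,\theta_t\,1_{E'}\|\le C\exp\bigl(-c_0\dist(E,E')/(Kt)\bigr).
\end{equation}

\paragraph{2. The principal part.}

For a cube $Q$ we denote by $\ell(Q)$ its side and by $F_Q$ the mean of $F$ over
$Q$. Let $\mathcal D_t$ be the set of dyadic cubes with
$\ell(Q)/2<Kt\le\ell(Q)$, and let $S_t$ be the operator of averaging over these
cubes.

By \eqref{eq-off}, $\theta_t$ extends to bounded functions, with values in
$L^2_{\rm loc}$. We define $\gamma_t(x):W\to\mathbb C^N$ by
$\gamma_t(x)\xi=(\theta_t\xi)(x)$, where $\xi\in W$ is regarded as a constant
function. Again by \eqref{eq-off}, $\int_Q|\gamma_t\xi|^2\le C|Q||\xi|^2$ for
$Q\in\mathcal D_t$. Hence $\|\gamma_tS_t\|\le C$.

\begin{lemma}\label{lem-pp}
For $u\in H^1(\mathbb R^n,\mathbb C^N)$,
$$
\int_0^\infty\|(\theta_t-\gamma_tS_t)Du\|^2\,\frac{dt}t\le C\log K\,\|Du\|^2 .
$$
\end{lemma}
\begin{proof}
Let $P_r$ be the Fourier multiplier $e^{-r^2|\zeta|^2}$. We write
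\begin{multline*}
(\theta_t-\gamma_tS_t)Du=\theta_tD(1-P_{t/K})u+\theta_t(P_{t/K}-P_{Kt})Du\\
+(\theta_t-\gamma_tS_t)P_{Kt}Du+\gamma_tS_t(P_{Kt}-1)Du
\end{multline*}
and estimate the contribution of each term with Plancherel's theorem.

By \eqref{eq-id}, the first term has norm at most $Ct^{-1}\|(1-P_{t/K})u\|$. It
contributes at most $CK^{-2}\|\nabla u\|^2\le C\|Du\|^2$.

The second term contributes at most $C\log K\,\|Du\|^2$, because $\theta_t$ is
uniformly bounded and
$$
\int_0^\infty\bigl(e^{-s^2/K^2}-e^{-K^2s^2}\bigr)\frac{ds}s=2\log K .
$$

For the third term, note that $(\theta_t-\gamma_tS_t)F=\theta_t(F-F_Q)$ on
$Q\in\mathcal D_t$. Let $Q_k=Q+\ell(Q)k$ for $k\in\mathbb Z^n$, and let
$\widehat Q_k$ be the smallest cube concentric with $Q$ that contains $Q_k$. The
Poincar\'e inequality gives
$$
\|F-F_Q\|_{L^2(Q_k)}\le C(1+|k|)^{n+1}Kt\,\|\nabla F\|_{L^2(\widehat Q_k)} .
$$
Summing over $k$ with \eqref{eq-off}, and then over $Q$, we find
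$\|(\theta_t-\gamma_tS_t)F\|\le CKt\|\nabla F\|$. So the third term contributes
at most $C\|Du\|^2$.

Finally, translation by $y$ changes $S_tF$ by at most
$C\min(1,|y|/(Kt))^{1/2}\|F\|$ in norm. Hence
$\||\nabla|^{1/4}S_t\|\le C(Kt)^{-1/4}$. By duality, and since
$\gamma_tS_t=\gamma_tS_tS_t$, the fourth term has norm at most
$C(Kt)^{-1/4}\||\nabla|^{-1/4}(P_{Kt}-1)Du\|$. It contributes at most
$C\|Du\|^2$.
\end{proof}

To each dyadic cube we assign the nonnegative operator in $W$
$$
\Gamma_Q=\int_{\ell(Q)/(2K)}^{\ell(Q)/K}\int_Q\gamma_t(x)^*\gamma_t(x)\,
dx\,\frac{dt}t .
$$
Then
\begin{equation}\label{eq-Gamma}
\int_0^\infty\|\gamma_tS_tF\|^2\,\frac{dt}t
=\sum_Q\langle\Gamma_QF_Q,F_Q\rangle\le\sum_Q|F_Q|^2\tr\Gamma_Q .
\end{equation}

\paragraph{3. Test functions.}

\begin{lemma}\label{lem-test}
For every dyadic cube $Q$ and every unit vector $\xi\in W$ there is
$f\in L^2(Q,W)$ such that
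\begin{equation}\label{eq-test}
\re\langle f_Q,\xi\rangle\ge\frac12,\qquad(|f|^2)_Q\le C_0,\qquad
\sum_{Q'\subset Q}\langle\Gamma_{Q'}f_{Q'},f_{Q'}\rangle\le C_1|Q|,
\end{equation}
where $C_0=C$ and $C_1=C\log K$. The sum is over dyadic subcubes.
\end{lemma}
\begin{proof}
Let $\ell=\ell(Q)$ and $s=\eta\ell/K$, with $\eta\in(0,1)$ to be chosen. Put
$$
\Xi=1_{3Q}\,\xi,\qquad u=-s\,\theta_s\Xi,\qquad f=\xi+Du .
$$
By \eqref{eq-energy}, $\|u\|+s\|Du\|\le Cs|Q|^{1/2}$. This gives the second
inequality in \eqref{eq-test}.

For $0<\tau<1/4$ choose $\psi\in C_c^\infty(Q)$ with $0\le\psi\le1$ and
$|\nabla\psi|\le C/(\tau\ell)$, equal to $1$ on $Q$ outside a set of measure
$C\tau|Q|$. We write $Du=(1-\psi)Du+\psi Du$ and integrate the second summand by
parts. This gives
$$
|(Du)_Q|\le C\tau^{1/2}+\frac{CKs}{\tau\ell}=C\bigl(\tau^{1/2}+\eta/\tau\bigr).
$$
We fix $\tau$ and then $\eta$, depending only on $n,\kappa,\Lambda$, so that the
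right hand side is at most $1/2$. The first inequality follows.

The equation for $u$ reads
$\langle A(\Xi+Du),Dv\rangle=-s^{-2}\langle bu,v\rangle$. Therefore
$\theta_t(\Xi+Du)=-ts^{-2}R_t(bu)$, which has norm at most $C(t/s)|Q|^{1/2}$.
For $t\le\ell/K$, estimate \eqref{eq-off} gives
$\|\theta_t(\xi-\Xi)\|_{L^2(Q)}\le Ce^{-c_0\ell/(Kt)}|Q|^{1/2}$. Hence
$$
\int_0^{\ell/K}\|\theta_tf\|^2_{L^2(Q)}\,\frac{dt}t\le C|Q| .
$$
Since $\gamma_tS_tf=\theta_tf-(\theta_t-\gamma_tS_t)Du$, the third inequality
now follows from Lemma~\ref{lem-pp}.
\end{proof}

\paragraph{4. The Carleson estimate.}

The next lemma is the source of the linear dependence on $N$. In passing to
smaller cubes we keep all previous test functions, and we add a new one only in
a direction in which the old ones have degenerated.

\begin{lemma}\label{lem-Tb}
Let $\Gamma_Q$ be nonnegative operators in a finite-dimensional Hilbert space
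$W$. Suppose that functions satisfying \eqref{eq-test} exist for all $Q$ and
$\xi$. Then for every dyadic cube $Q_0$
$$
\sum_{Q\subset Q_0}\tr\Gamma_Q\le64(C_0+1)^2C_1\dim W\,|Q_0| .
$$
\end{lemma}
\begin{proof}
Step 1. To a cube $Q$ and a finite list $f^1,\dots,f^k\in L^2(Q,W)$ we assign the
operator $\Psi$ in $W$ defined by
\begin{equation}\label{eq-Psi}
\langle\Psi\xi,\xi\rangle=\max_{c\in\mathbb C^k}
\Bigl(2\re\langle(f^c)_Q,\xi\rangle-(|f^c|^2)_Q-|c|^2\Bigr),\qquad
f^c=\sum_jc_jf^j .
\end{equation}
Completing the square shows that the right hand side is a quadratic form in
$\xi$. For the empty list, $\Psi=0$. Put $\delta=1/(8(C_0+1))$. The operator
$\Psi$ has the following properties.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $0\le\Psi\le1$, and $\Psi$ does not decrease when the list is enlarged.
\item $\Psi$ is at most the average of the operators assigned, with the same
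list, to the dyadic children of $Q$.
\item If the list contains a test function for $(Q,\xi)$, then
$\langle\Psi\xi,\xi\rangle\ge2\delta$.
\item $\langle\Psi\xi,\xi\rangle\le\sum_j|\langle f^j_Q,\xi\rangle|^2$.
\end{enumerate}
Here (i) follows from $2\re\langle y,\xi\rangle-|y|^2\le|\xi|^2$, and (ii) holds
because the maximum of an average is at most the average of the maxima. For (iii)
we use $\max_{c>0}(c-(C_0+1)c^2)=2\delta$. For (iv) we drop the middle term in
\eqref{eq-Psi}.

Step 2. We attach lists to the dyadic subcubes of $Q_0$, one generation after
another. The cube $Q_0$ starts with the empty list, and every other cube starts
with the final list of its parent. As long as there is a unit vector $\xi$ with
$\langle\Psi\xi,\xi\rangle<\delta$, we add to the list of $Q$ a test function for
$(Q,\xi)$. By (i) and (iii), each addition increases $\tr\Psi$ by at least
$\delta$. Since $\tr\Psi\le\dim W$, the process stops after finitely many
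additions, say $n_Q$. The final operator satisfies $\Psi_Q\ge\delta$.

Let $\Phi_j$ be the sum of $|Q|\tr\Psi_Q$ over the cubes of generation $j$, and
let $\Phi_{-1}=0$. By (ii),
$$
\Phi_j\ge\Phi_{j-1}+\delta\sum_{Q\text{ of generation }j}n_Q|Q| .
$$
As $\Phi_j\le\dim W\,|Q_0|$ for all $j$, we obtain
\begin{equation}\label{eq-pack}
\sum_{Q\subset Q_0}n_Q|Q|\le\delta^{-1}\dim W\,|Q_0| .
\end{equation}

Step 3. We apply (iv) to the eigenvectors of $\Gamma_Q$. Since $\Psi_Q\ge\delta$,
$$
\delta\tr\Gamma_Q\le\sum_f\langle\Gamma_Qf_Q,f_Q\rangle,
$$
where $f$ runs over the final list of $Q$. A function added at a cube $Q'$ occurs
only in the lists of the subcubes of $Q'$. By \eqref{eq-test}, its total
contribution to the right hand sides is at most $C_1|Q'|$. Summation over $Q$ and
\eqref{eq-pack} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-fin}]
By Lemmas \ref{lem-test} and \ref{lem-Tb}, the numbers $\tr\Gamma_Q$ satisfy the
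Carleson condition with constant $CN\log K$. The scalar dyadic Carleson embedding
theorem bounds the right hand side of \eqref{eq-Gamma} by $CN\log K\,\|F\|^2$.
Together with Lemma~\ref{lem-pp}, this proves the theorem for $F=ADu$. By Fatou's
lemma it holds for $F=AF_0$ with $F_0$ in the closure of the range of $D$.

Now let $F$ be arbitrary. The Lax--Milgram lemma, applied in this closure, gives
\begin{equation}\label{eq-hodge}
F=AF_0+F_1,\qquad\|F_0\|\le\kappa^{-1}\|F\|,
\end{equation}
with $F_1$ orthogonal to the range of $D$. Since $Z_tF_1=0$, the theorem follows.
\end{proof}

The upper bound in Theorem~\ref{th-N} follows from the case $B_i=1$, $b=1$,
$K=2$ and formula \eqref{eq-McI} in the Appendix.

\paragraph{5. Systems on the manifold.}

Let $h_1,\dots,h_N\in G_R$, where repetitions are allowed, and put $m_i=h_i^*m$.
Let $H_0$ and $H_1$ be the direct sums of the $L^2$-spaces of functions and of
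$1$-forms on $(M,m_i)$, and let $D$ act as $d$ in each summand. By a {\em system
of size $N$ and radius $R$} we mean an operator $\bB$ in $H_1$ that commutes with
multiplication by bounded scalar functions. Such an operator is given by a
measurable matrix function.

\begin{proposition}\label{prop-M}
If $\re\bB\ge\kappa$ and $\|\bB\|\le\Lambda$, then $\Q(\bB)\le CN(R+1)$. Here $C$
depends only on $\kappa$, $\Lambda$, $(M,m)$ and the diffeomorphisms in $\Sigma$.
\end{proposition}
\begin{proof}
We use a fixed finite atlas. By the chain rule, the first and second derivatives
of $h_i$ and the first derivatives of $h_i^{-1}$ are at most $C^{R+1}$. Let
$K=C_*^{R+1}$ with $C_*$ sufficiently large. Then, on any coordinate ball with
center $x_\alpha$ and radius $1/K$, the matrices of the metrics satisfy
$$
K^{-2}\le m_i(x_\alpha)\le K^2,\qquad
\tfrac12m_i(x_\alpha)\le m_i(x)\le2m_i(x_\alpha).
$$
Choose such balls $U_\alpha$ with overlap bounded independently of $K$, a
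partition of $M$ into Borel sets $E_\alpha$, and functions
$\chi_\alpha\in C_c^\infty(U_\alpha)$ with $0\le\chi_\alpha\le1$, equal to $1$
near $E_\alpha$, such that $|\nabla\chi_\alpha|\le CK$.

On $U_\alpha$ we multiply the $i$-th component by the constant
$(\det m_i(x_\alpha))^{1/4}$. Equation \eqref{eq-res} then takes the form
considered in paragraph 1, with $B_i=m_i(x_\alpha)^{-1/2}$. The new coefficients
$b$ and $A$ satisfy \eqref{eq-ell}, and the old and new norms are equivalent, with
constants depending only on $n,\kappa,\Lambda$. We extend $b$ and $A$ to
$\mathbb R^n$ by the identity.

Let $w_\alpha$ solve the resulting equation on $\mathbb R^n$ with source
$1_{E_\alpha}F$. Then $\chi_\alpha w_\alpha$ solves the equation on $M$ with the
same source, up to two terms in which $D$ falls on $\chi_\alpha$. They have the
form $\langle f_\alpha,v\rangle+t\langle F_\alpha,Dv\rangle$, where $f_\alpha$
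and $F_\alpha$ are supported in $U_\alpha$ and
$$
\|f_\alpha\|+\|F_\alpha\|\le CK^2t\bigl(\|w_\alpha\|+\|tDw_\alpha\|\bigr)
\le CK^2t\,\|1_{E_\alpha}F\| .
$$
By the bounded overlap and \eqref{eq-energy},
$$
\|Z_tF\|^2\le C\sum_\alpha\|w_\alpha\|^2+CK^4t^2\|F\|^2 .
$$
By Theorem~\ref{th-fin}, the integral over $0<t<K^{-2}$ is at most
$CN\log K\,\|F\|^2$. By \eqref{eq-energy}, the integral over $K^{-2}<t<1$ is at
most $C\log K\,\|F\|^2$.
\end{proof}

\section{Groups of Subexponential Growth}\label{sec-sub}

Let $A$ be elliptic. We enlarge $\Sigma$ so that $a_g=0$ for $|g|>1$, and we put
$\Lambda=\sum_g\|a_gT_g\|$.

\paragraph{1. Uniformization.}

On families $\bF=(F_h)_{h\in G}$ of $1$-forms we define
$$
(\bA\bF)_h=\sum_ga_gT_gF_{g^{-1}h} .
$$
The pullback $F_h\mapsto h^*F_h$ is unitary from the forms on $(M,m)$ to the
forms on $(M,h^*m)$, and it commutes with $d$. Moreover,
$$
h^*\bigl(a_gT_gF_{g^{-1}h}\bigr)=(h^*a_g)\,(g^{-1}h)^*F_{g^{-1}h} .
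$$
So these pullbacks turn $\bA$ into an operator of multiplication by an infinite
matrix function. In particular, the compression $\bA_R$ of $\bA$ to the families
supported in $G_R$ is a system of size $\beta(R)$ and radius $R$.

\begin{lemma}
One has $\re\bA_R\ge\kappa$ and $\|\bA_R\|\le\Lambda$.
\end{lemma}
\begin{proof}
The second estimate is clear. The first can be checked locally after the
pullback. The set of $x$ for which the points $hx$, $h\in G_{R+1}$, are distinct
is open and has full measure. Hence it suffices to consider families in which
$F_h$ is supported in $hU$, where the sets $hU$, $h\in G_{R+1}$, are disjoint.
For $F=\sum_{h\in G_R}F_h$ we then have $\|F\|=\|\bF\|$ and
$\langle AF,F\rangle=\langle\bA_R\bF,\bF\rangle$.
\end{proof}

\paragraph{2. Comparison of consecutive truncations.}

Fix a $1$-form $F$, and let $\bF$ be the family equal to $F$ at $h=e$ and to zero
elsewhere. Let $w^R=w^R(t)$ be the solution $Z_t\bF$ for the system $\bA_R$,
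extended by zero outside $G_R$.

\begin{lemma}\label{lem-diff}
There are $\sigma,C>0$, independent of $R$, $t$ and $F$, such that
$z^R=w^{R+1}-w^R$ satisfies
\begin{gather}
\|z^R\|+\|t\,dz^R\|\le Ce^{-\sigma R}\|F\|,\label{eq-d1}\\
\int_0^1\|z^R\|^2\,\frac{dt}t\le C\beta(R+1)(R+2)\,e^{-2\sigma R}\|F\|^2 .
\label{eq-d2}
\end{gather}
\end{lemma}
\begin{proof}
We realize a multiple of $z^R$ as a component of the solution of a single system.
Let $\bA'$ be the block diagonal part of $\bA_{R+1}$ with respect to the
partition of $G_{R+1}$ into $G_R$ and its complement. Let
$\mathbf E=\bA_{R+1}-\bA'$. Then $\|\mathbf E\|\le\Lambda$, and $\mathbf E$
connects only elements of lengths $R$ and $R+1$. On two copies of $G_{R+1}$
consider
$$
\bB=\begin{pmatrix}\bA_{R+1}&c\,\mathbf E\\0&\bA'\end{pmatrix},\qquad
c=\kappa/\Lambda .
$$
We have $\re\bB\ge\kappa/2$ and $\|\bB\|\le2\Lambda$. Subtracting the equations
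for $w^{R+1}$ and $w^R$, we see that the solution for $\bB$ with source $(0,\bF)$
is $(cz^R,w^R)$.

Define a weight $\rho$ by $\rho=R$ on the first copy and $\rho(h)=|h|$ on the
second. The nonzero entries of $\bB$ change $\rho$ by at most one. Hence
$\bB=\bB_{-1}+\bB_0+\bB_1$, where $\bB_k$ raises $\rho$ by $k$. The $\bB_k$ are
Fourier coefficients of $\varphi\mapsto e^{i\varphi\rho}\bB e^{-i\varphi\rho}$,
so $\|\bB_k\|\le2\Lambda$. Choose $\sigma>0$ with
$4\Lambda\sinh\sigma\le\kappa/4$. Then
$$
\bB^\sigma=e^{\sigma\rho}\bB e^{-\sigma\rho}=\sum_ke^{k\sigma}\bB_k
$$
satisfies $\re\bB^\sigma\ge\kappa/4$ and $\|\bB^\sigma\|\le3\Lambda$. It is a
system of size $2\beta(R+1)$ and radius $R+1$.

The source $(0,\bF)$ is supported where $\rho=0$. Therefore the solution for
$\bB^\sigma$ with this source has the first component $ce^{\sigma R}z^R$. Now
\eqref{eq-energy} gives \eqref{eq-d1}, and Proposition~\ref{prop-M} gives
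\eqref{eq-d2}.
\end{proof}

\paragraph{3. Proof of Theorem \ref{main}(a).}

On families supported in $G_{R+1}$, the $l^1$-norm is at most
$\beta(R+1)^{1/2}$ times the $l^2$-norm. By \eqref{eq-d1} and the subexponential
growth, for each $t$ the sequence $w^R$ converges in $l^1(G,H^1(M))$. Its limit
$(w_h)$ satisfies, for every $h\in G$ and $v\in H^1(M)$,
$$
\langle w_h,v\rangle+t^2\sum_g\langle a_gT_g\,dw_{g^{-1}h},dv\rangle
=t\,\delta_{h,e}\langle F,dv\rangle .
$$
Summing over $h$, we find that $\sum_hw_h$ solves \eqref{eq-res} for the original
operator $A$. Thus
$$
Z_tF=w^0_e+\sum_{R\ge0}\ \sum_{h\in G_{R+1}}z^R_h .
$$
We estimate the first term by Proposition~\ref{prop-M} and the others by
\eqref{eq-d2}. Minkowski's inequality gives
$$
\Q(A)^{1/2}\le C+C\sum_{R\ge0}\beta(R+1)(R+2)^{1/2}e^{-\sigma R}<\infty .
$$
The same holds for $A^*$, and Proposition~\ref{prop-red} completes the proof.
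\qed

\section{Groups of Exponential Growth}\label{sec-exp}

\paragraph{1. A matrix on a tree.}

Let $\mathcal T$ be a finite tree with root $o$ and depth at most $r$, in which
each vertex has at most $\Delta$ children, $\Delta\ge2$. We attach to each vertex
$v\in\mathcal T$ one new child $v'$, and denote by $I$ the vertex set of the
enlarged tree. For $0<\varepsilon\le1/2$ let
$$
X=\varepsilon+J:\mathbb C^I\longrightarrow\mathbb C^I ,
$$
where $J_{cp}=1$ and $J_{pc}=-1$ if $c$ is a child of $p$, and all other entries
of $J$ vanish. Then $\re X=\varepsilon$ and $|X|\le\Delta+3$.

We order $I$ by a depth-first traversal of $\mathcal T$, listing $v$ when the
traversal enters the subtree of $v$, and $v'$ when it leaves this subtree. For
$v\in\mathcal T$ let $I_v$ be the set of vertices listed no later than $v$. It
consists of the path from $o$ to $v$ and of some complete branches of the
enlarged tree attached to this path. Let $X_v$ be the compression of $X$ to
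$\mathbb C^{I_v}$, and let $\Pi_v$ be the projection onto the basis vector
$\delta_v$.

\begin{lemma}\label{lem-tree}
Let $v\in\mathcal T$ and $1\le s\le\sqrt2$. The solution of
$(X_v+s^{-2}\Pi_v)y=\delta_o$ satisfies
$$
|y_v|^2\ge\Delta^{-2}(1+\Delta^2\varepsilon)^{-r}.
$$
\end{lemma}
\begin{proof}
We eliminate the unknowns, starting from the leaves of $I_v$. This gives
$y_o=\omega_o$ and $y_c=-\omega_cy_p$ for each child $c$ of $p$. Here the
positive numbers $\omega_p$ are defined by
$$
\omega_v=\frac1{\varepsilon+s^{-2}},\qquad
\omega_p=\Bigl(\varepsilon+\sum_c\omega_c\Bigr)^{-1}\quad(p\ne v),
$$
where $c$ runs over the children of $p$ in $I_v$.

If $c$ is the root of a complete branch, then $c'\in I_v$ and
$\omega_{c'}=1/\varepsilon$. Hence $\omega_c\le\varepsilon$: the vertex $c'$
almost disconnects a branch that has already been visited.

Let $\omega_0,\dots,\omega_k$ be the values along the path from $o$ to $v$, and
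put $\omega_{k+1}=s^{-2}$. Then
$$
\omega_i=(\varepsilon_i+\omega_{i+1})^{-1},\qquad
\varepsilon\le\varepsilon_i\le\Delta\varepsilon,\qquad0\le i\le k .
$$
The interval $[1/\Delta,\Delta(1-\varepsilon)]$ contains $s^{-2}$. It is
preserved by these maps, since $(1-\varepsilon)(1+\Delta\varepsilon)\ge1$. Thus
$\omega_i\ge1/\Delta$ for all $i$, and
$$
\omega_i\omega_{i+1}=(1+\varepsilon_i/\omega_{i+1})^{-1}
\ge(1+\Delta^2\varepsilon)^{-1}.
$$
It remains to note that
$|y_v|^2=\omega_0\,\omega_k\prod_{i<k}\omega_i\omega_{i+1}$ and $k\le r$.
\end{proof}

\paragraph{2. Oscillating coefficients.}

We now let each vertex correspond to its own frequency. Let $U$ be a coordinate
ball carrying smooth metrics $m_h$, $h\in I$. We call $(U,m_h)$ the $h$-th
{\em sheet}. Denote by $\mu_h\,dx$ its volume form, by $p_h(x)$ the length of
$dx_1$ in the metric $m_h$, and put $\nu_h=dx_1/p_h$. For parameters $\lambda>1$
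and $\hbar>0$ set
$$
\lambda_h=\lambda^{-j(h)},\qquad
e_h=\mu_h^{-1/2}\exp(i\lambda_hx_1/\hbar),
$$
where $j(h)$ is the position of $h$ in the ordering of $I$.

A family of $1$-forms on the sheets can be written uniquely as
$F_h=f_he_h\nu_h+F_h^\perp$, with $F_h^\perp$ orthogonal to $\nu_h$. Its squared
norm is $\int_U|f|^2dx+\|F^\perp\|^2$. We define the operator $A_U$ by
$$
(f,F^\perp)\longmapsto(Xf,F^\perp).
$$
Then $\re A_U\ge\varepsilon$ and $\|A_U\|\le\Delta+3$. Each block of $A_U$, from
one sheet to another or to itself, has norm at most one.

\begin{lemma}\label{lem-osc}
One can choose $\lambda$ and $\hbar$ so that the following holds. Suppose that
the sheets are disjoint open subsets of a Riemannian manifold, possibly
disconnected. Let $A$ be a bounded operator on $1$-forms with
$\re A\ge\varepsilon$, which coincides with $A_U$ on the forms supported in the
sheets. Then
\begin{equation}\label{eq-low}
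\Q(A)\ge\tfrac18\,|\mathcal T|\,\Delta^{-2}(1+\Delta^2\varepsilon)^{-r}.
\end{equation}
\end{lemma}
\begin{proof}
Step 1. Choose $\varphi\in C_c^\infty(U)$ with $\int|\varphi|^2dx=1$. Let $F$ be
the form $\varphi e_o\nu_o$ on the sheet of the root, so that $\|F\|=1$. For
$\tau>0$ put $s_h(x)=\tau\lambda_hp_h(x)$ and
$$
y=\bigl(X+\diag(s_h^{-2})\bigr)^{-1}\delta_o,\qquad
w_h=\frac{\varphi\,y_h}{is_h}\,e_h .
$$
We claim that $w=(w_h)$ is an approximate solution of \eqref{eq-res} for
$t=\hbar\tau$. For a fixed smooth compactly supported function $z$ we have
$$
t\,d(ze_h)=is_hz\,e_h\nu_h+O(\hbar),\qquad
t\,d^*(ze_h\nu_h)=-is_hz\,e_h+O(\hbar)
$$
in $L^2$. By the first formula, on the $h$-th sheet
$$
tA\,dw-F=\varphi\,(Xy-\delta_o)_h\,e_h\nu_h+O(\hbar)
=-\varphi s_h^{-2}y_h\,e_h\nu_h+O(\hbar).
$$
By the second, $t\,d^*$ maps the main term on the right to $-w_h+O(\hbar)$. So
$w$ solves \eqref{eq-res} with data $f=O(\hbar)$ and $F+O(\hbar)$. By
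\eqref{eq-energy}, $Z_tF=w+O(\hbar)$. For fixed $\lambda$ this is uniform in $A$
and for $\tau$ in compact subsets of $(0,\infty)$.

Hence, for small $\hbar$, the number $\Q(A)$ exceeds any prescribed number
smaller than
$$
\Theta(\lambda)=\sum_{h\in I}\int_U|\varphi|^2\int_0^\infty
\frac{|y_h|^2}{s_h^2}\,\frac{d\tau}\tau\,dx .
$$

Step 2. Fix $v\in\mathcal T$ and $x\in U$, and use $s=s_v$ as the variable of
integration in the term $h=v$. Let $\lambda\to\infty$ with $s$ fixed. Then
$s_h^{-2}\to0$ if $h$ precedes $v$, and $s_h^{-2}\to\infty$ if $h$ follows $v$.
The identity
$$
\varepsilon|y|^2+\sum_hs_h^{-2}|y_h|^2=\re y_o
$$
shows that $y$ stays bounded and that $y_h\to0$ for $h\notin I_v$. Therefore $y$
converges to the solution considered in Lemma~\ref{lem-tree}. Since
$\int_1^{\sqrt2}s^{-3}ds=1/4$, Fatou's lemma gives
$$
\liminf_{\lambda\to\infty}\Theta(\lambda)\ge
\tfrac14\,|\mathcal T|\,\Delta^{-2}(1+\Delta^2\varepsilon)^{-r}.
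$$
We first choose $\lambda$ large and then $\hbar$ small.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th-N}]
Let $\mathcal T$ be the full binary tree of depth $r$, so that $\Delta=2$ and
$N=|I|=2^{r+2}-2$. We take one Euclidean sheet in each of $N$ copies of
$\mathbb R^n$, and extend $A_U$ by the identity. This is a system with
$\kappa=\varepsilon$ and $\Lambda=5$. By \eqref{eq-low},
$$
\Q(A)\ge2^{r-5}(1+4\varepsilon)^{-r}.
$$
On the other hand, \eqref{eq-hodge} and \eqref{eq-McI} give
$\Q(A)\le C\varepsilon^{-2}C_N(\varepsilon,5)^2$. We choose $\varepsilon$ with
$\log_2(1+4\varepsilon)\le2\delta$. The remaining values of $N$ are obtained by
adding uncoupled Laplace equations.
\end{proof}

\paragraph{3. Proof of Theorem \ref{main}(b).}

Step 1. We first find large trees in $G$. Let $\beta(r)\ge q^r$ with $q>1$. We
use the distance $|hk^{-1}|$ between $h,k\in G$. Let $Y\ni e$ be a maximal subset
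of $G$ with no two elements at distance one. Every element of $G$ is within
distance one of $Y$.

Join two elements of $Y$ if their distance is at most three. The degrees of this
graph are at most $\Delta=\beta(3)$. Following a geodesic, we see that each
element of $G_r$ is within distance one of a point of $Y$ that is joined to $e$
by at most $r$ edges. So a tree $\mathcal T_r$ of shortest paths from $e$,
spanning the ball of radius $r$ in this graph, has depth at most $r$ and at least
$q^r/\beta(1)$ vertices.

Fix $g_0\in\Sigma\setminus\{e\}$ and realize the additional vertices as
$v'=g_0v$. They are distinct and lie outside $Y$. Thus the enlarged tree is a
subset $I_r\subset G$, and adjacent vertices have distance at most three. We fix
$\varepsilon\le1/2$ with $1+\Delta^2\varepsilon<q$. Then the right hand side of
\eqref{eq-low} for $\mathcal T_r$ tends to infinity with $r$.

Step 2. Let $C_2=\max_{|g|\le3}\|T_g\|$. Denote by $\mathcal X$ the set of all
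tuples $(a_g)_{|g|\le3}$ with $\|a_g\|_\infty\le C_2$ and $\re A\ge\varepsilon$.
It contains the tuple defining $A=1$. We give $\mathcal X$ the topology of
convergence in measure on compact sets. This convergence implies strong
convergence of the operators $A$. Hence $\mathcal X$ is a complete metric space.

If $A_j\to A$ in $\mathcal X$, then $Z_t(A_j)F\to Z_t(A)F$. Indeed, the difference
solves the equation for $A_j$ with source $t(A-A_j)\,dZ_t(A)F$, which tends to
zero. By Fatou's lemma the sets
$$
\mathcal X_k=\{A\in\mathcal X:\Q(A)\le k\}
$$
are closed.

Step 3. We show that $\mathcal X_k$ has empty interior. Let $A\in\mathcal X$, and
choose $r$ so that the right hand side of \eqref{eq-low} exceeds $k$. Let $U$ be
a ball around a point with trivial stabilizer, so small that the sets $hU$,
$h\in I_r$, are disjoint. We identify $hU$ with the sheet $(U,h^*m)$. Let $\chi$
be the characteristic function of the union of these sets, and put
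$$
\widetilde A=(1-\chi)A(1-\chi)+A_U ,
$$
with $\lambda$ and $\hbar$ as in Lemma~\ref{lem-osc}. Then
$\re\widetilde A\ge\varepsilon$ and $\Q(\widetilde A)>k$.

A nonzero block of $A_U$ from $h'U$ to $hU$ has the form $aT_g$, where
$g=hh'^{-1}$ has length at most three and $a$ is supported in $hU$. Since the
block has norm at most one, $\|a\|_\infty\le\|T_{g^{-1}}\|\le C_2$. For a fixed
$g$ these coefficients have disjoint supports, and the coefficients of
$(1-\chi)A(1-\chi)$ vanish there. Thus $\widetilde A\in\mathcal X$.

The coefficients of $\widetilde A$ and $A$ differ only on finitely many
translates of $U$. So $\widetilde A\to A$ as $U$ shrinks to its center, and $A$
is not an interior point of $\mathcal X_k$.

By Baire's theorem, $\Q(A)=\infty$ on a dense $G_\delta$ subset of $\mathcal X$.
For these operators $H^1(M)\not\subset\dom L^{1/2}$ by
Proposition~\ref{prop-red}. This completes the proof. \qed

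\section*{Appendix. Square Roots and Quadratic Estimates}
\addtocounter{section}{1}
\setcounter{equation}{0}
\addcontentsline{toc}{section}{Appendix. Square Roots and Quadratic Estimates}

We use the following facts, see \cite{McI2} and \cite[Chapter 7]{Haase}. If $L$
is a maximal accretive operator in a Hilbert space, then $\dom L$ is a core for
$L^{1/2}$, one has $(L^{1/2})^*=(L^*)^{1/2}$, and
\begin{equation}\label{eq-McI}
c\,\|L^{1/2}u\|^2\le\int_0^\infty\|tL(1+t^2L)^{-1}u\|^2\,\frac{dt}t
\le C\,\|L^{1/2}u\|^2
\end{equation}
for $u\in\dom L^{1/2}$, with absolute constants $c,C>0$. If $L$ is defined by a
closed sectorial form, then $\dom L$ is dense in the form domain.

For $L=D^*AD$ we have $R_t=(1+t^2L)^{-1}$. By \eqref{eq-id}, the integrand in
\eqref{eq-McI} equals $\|Z_tADu\|^2$ for $u\in\dom D$.

\begin{proof}[Proof of Proposition \ref{prop-red}]
Suppose that $\Q(A)<\infty$. For $t\ge1$ we use
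$\|Z_tA\,du\|\le2t^{-1}\|u\|$. Then \eqref{eq-McI} gives
$\|L^{1/2}u\|\le C\|u\|_{H^1}$ on $\dom L$. Since $L^{1/2}$ is closed, its domain
contains $H^1(M)$.

Conversely, this inclusion implies the same inequality on $H^1(M)$ by the closed
graph theorem. Given $F$, put $u=Z_1F$. Then $\|u\|_{H^1}\le C\|F\|$ and
$\langle F,dv\rangle=\langle u,v\rangle+\langle A\,du,dv\rangle$, so that
$$
Z_tF=tR_tu+Z_tA\,du .
$$
By \eqref{eq-McI}, we obtain $\Q(A)<\infty$.

Finally, let $\Q(A)$ and $\Q(A^*)$ be finite. For $u\in\dom L$ we have
$$
\kappa\|du\|^2\le\re\langle Lu,u\rangle
=\re\langle L^{1/2}u,(L^*)^{1/2}u\rangle\le C\|L^{1/2}u\|\,\|u\|_{H^1}.
$$
Hence $\|u\|_{H^1}\le C(\|L^{1/2}u\|+\|u\|)$ on a core for $L^{1/2}$, and
$\dom L^{1/2}\subset H^1(M)$.
\end{proof}

\begin{thebibliography}{AHLMT02}

\bibitem[AS13]{AS}
M.~S. Agranovich and A.~M. Selitskii.
\newblock Fractional powers of operators corresponding to coercive problems in
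Lipschitz domains.
\newblock {\em Funct. Anal. Appl.}, 47:83--95, 2013.

\bibitem[AL94]{AL}
A.~Antonevich and A.~Lebedev.
\newblock {\em Functional-Differential Equations. I. $C^*$-theory}.
\newblock Longman, Harlow, 1994.

\bibitem[AHLMT02]{AHLMT}
P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh, and Ph.~Tchamitchian.
\newblock The solution of the Kato square root problem for second order elliptic
operators on $\mathbb R^n$.
\newblock {\em Ann. of Math.}, 156:633--654, 2002.

\bibitem[AHMT01]{AHMT}
P.~Auscher, S.~Hofmann, A.~McIntosh, and Ph.~Tchamitchian.
\newblock The Kato square root problem for higher order elliptic operators and
systems on $\mathbb R^n$.
\newblock {\em J. Evol. Equ.}, 1:361--385, 2001.

\bibitem[AKM06]{AKM}
A.~Axelsson, S.~Keith, and A.~McIntosh.
\newblock Quadratic estimates and functional calculi of perturbed Dirac
operators.
\newblock {\em Invent. Math.}, 163:455--497, 2006.

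\bibitem[BSS26]{BSS}
A.~Baldare, A.~Savin, and E.~Schrohe.
\newblock Fredholm criteria for $G$-pseudodifferential operators.
\newblock arXiv:2605.14778, 2026.

\bibitem[CT73]{CT}
J.~M. Combes and L.~Thomas.
\newblock Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger
operators.
\newblock {\em Comm. Math. Phys.}, 34:251--270, 1973.

\bibitem[ESS26]{ESS}
E.~Ewert, A.~Savin, and E.~Schrohe.
\newblock Elliptic boundary value problems and partial group actions.
\newblock arXiv:2605.29750, 2026.

\bibitem[Haa06]{Haase}
M.~Haase.
\newblock {\em The Functional Calculus for Sectorial Operators}.
\newblock Birkh\"auser, Basel, 2006.

\bibitem[Jaf90]{Jaf}
S.~Jaffard.
\newblock Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur
diagonale et quelques applications.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7:461--476, 1990.

\bibitem[Kat61]{Kato}
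T.~Kato.
\newblock Fractional powers of dissipative operators.
\newblock {\em J. Math. Soc. Japan}, 13:246--274, 1961.

\bibitem[Lio62]{Lions}
J.-L. Lions.
\newblock Espaces d'interpolation et domaines de puissances fractionnaires
d'op\'erateurs.
\newblock {\em J. Math. Soc. Japan}, 14:233--241, 1962.

\bibitem[McI72]{McI1}
A.~McIntosh.
\newblock On the comparability of $A^{1/2}$ and $A^{*1/2}$.
\newblock {\em Proc. Amer. Math. Soc.}, 32:430--434, 1972.

\bibitem[McI86]{McI2}
A.~McIntosh.
\newblock Operators which have an $H_\infty$ functional calculus.
\newblock {\em Proc. Centre Math. Anal. Austral. Nat. Univ.}, 14:210--231, 1986.

\bibitem[Mei06]{Mei}
T.~Mei.
\newblock Notes on matrix valued paraproducts.
\newblock {\em Indiana Univ. Math. J.}, 55:747--760, 2006.

\bibitem[NPTV02]{NPTV}
F.~Nazarov, G.~Pisier, S.~Treil, and A.~Volberg.
\newblock Sharp estimates in vector Carleson imbedding theorem and for vector
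paraproducts.
\newblock {\em J. Reine Angew. Math.}, 542:147--171, 2002.

\bibitem[SS20]{SS}
A.~Savin and E.~Schrohe.
\newblock Analytic and algebraic indices of elliptic operators associated with
discrete groups of quantized canonical transformations.
\newblock {\em J. Funct. Anal.}, 278:108400, 2020.

\bibitem[SSS15]{SSS}
A.~Savin, E.~Schrohe, and B.~Sternin.
\newblock Uniformization and index of elliptic operators associated with
diffeomorphisms of a manifold.
\newblock {\em Russ. J. Math. Phys.}, 22:410--420, 2015.
\newblock Preprint version on arXiv, November 2011.

\bibitem[Sha03]{Sha}
R.~V. Shamin.
\newblock Spaces of initial data for differential equations in a Hilbert space.
\newblock {\em Sb. Math.}, 194:1411--1426, 2003.

\bibitem[Sku16]{Sku1}
A.~L. Skubachevskii.
\newblock Boundary-value problems for elliptic functional-differential equations
and their applications.
\newblock {\em Russian Math. Surveys}, 71:801--906, 2016.

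\bibitem[Sku19]{Sku2}
A.~L. Skubachevskii.
\newblock On a class of functional-differential operators satisfying the Kato
conjecture.
\newblock {\em St. Petersburg Math. J.}, 30:329--346, 2019.

\bibitem[Tit72]{Tits}
J.~Tits.
\newblock Free subgroups in linear groups.
\newblock {\em J. Algebra}, 20:250--270, 1972.

\end{thebibliography}
\end{document}
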